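# Wannier lattices with several bands for the nonlinear Schrödinger equation: averaging beyond the tunnelling time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear Schrödinger equation with a deep cosine potential when several Bloch bands are populated. We prove that it reduces to a vector lattice with cross-phase modulation, with an error of sharp order in the interaction strength. Increasing the depth at fixed interaction does not remove this error. We then carry the averaging to an order that grows with the depth. For an interaction that is only polynomially small, the lowest $K$ bands support an almost invariant manifold governed by a closed vector lattice. For all large depths outside a set of finite measure, this manifold and the band populations persist longer than any power of the tunnelling time. A further estimate controls all band populations for general smooth data.

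---

A Bose-Einstein condensate in a deep optical lattice evolves on widely separated time scales. Oscillations inside a well are fast, while tunnelling between wells is exponentially slow. Light in a waveguide array behaves similarly. In a linear medium the Bloch bands evolve independently, but nonlinearity mixes them. A lattice model with finitely many bands is therefore useful only if this mixing can be controlled until tunnelling has taken place.

Alfimov, Kevrekidis, Konotop and Salerno [1] expanded the nonlinear Schrödinger (NLS) equation in Wannier functions (WFs). By formal averaging they obtained a vector discrete NLS equation in which the bands interact only through their densities. They deferred the proof of the averaging step. Later rigorous work treated stationary states [2,3] and the dynamics in one band. Pelinovsky and Schneider [4] justified the scalar lattice for a piecewise constant potential, and Sacchetti [5] did so for smooth potentials. Both reach times of the order of the tunnelling time when the interaction is exponentially small. Bambusi and Sacchetti [6] constructed a very long-lived, almost invariant manifold for the lowest cluster of levels of a trap with finitely many wells. These dynamical results involve one fast frequency. With several bands there are several, and they are nearly resonant because a deep well is nearly harmonic.

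In this Letter we solve the resulting small divisor problem for the cosine potential. To our knowledge, this gives the first proof of the vector reduction of [1]. It also gives lattices of much higher accuracy, valid on much longer times. We use a normal form of the kind developed for Hamiltonian equations with discrete spectrum [7,8], adapted to band spectrum and an infinite lattice.

Consider
$$
i\psi_t=-\psi_{xx}+A\cos(2x)\psi+\sigma|\psi|^2\psi,\qquad x\in\mathbb R,\quad \sigma=\pm1,
$$
with $A=-\lambda^2/2$ and $\lambda$ large. The substitution $\psi=g^{1/2}\lambda^{-1/4}e^{-iAt}u$ gives
$$
iu_t=Hu+\sigma g\lambda^{-1/2}|u|^2u,\qquad H=-\partial_x^2+\lambda^2\sin^2x. \tag{1}
$$
Here $g>0$ measures the nonlinear frequency shift. Let $X^s$ be the Sobolev space with norm
$$\|u\|_s=\|(1+H/\lambda)^{s/2}u\|_{L^2}.$$
Equation (1) is globally well posed in $X^1$. It conserves $\|u\|_0$ and the Hamiltonian
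$$
\mathcal H=H_2+gP,\qquad H_2=\langle u,Hu\rangle,\qquad P=\frac{\sigma}{2\sqrt\lambda}\int|u|^4dx .
$$
We write $\nabla=\partial/\partial\bar u$.

The bands of $H$ are $B_\alpha$, $\alpha=0,1,\dots$, with spectral projectors $\Pi_\alpha$ and populations $N_\alpha(u)=\|\Pi_\alpha u\|_0^2$. The real WFs [9] are $w_{n,\alpha}(x)=w_{0,\alpha}(x-n\pi)$, and $\hat\omega_{n,\alpha}=\langle w_{0,\alpha},Hw_{n,\alpha}\rangle$. For fixed $\alpha$ the band width is of order $\lambda^{\alpha+3/2}e^{-2\lambda}$ [10]. The tunnelling time is thus $e^{2\lambda}$ up to powers of $\lambda$.

Let $\Pi=\sum_{\alpha<K}\Pi_\alpha$, where $K\ge2$. The WFs identify the range of $\Pi$ with $\ell^2(\mathbb Z;\mathbb C^K)$. On this space the averaged lattice is
$$
i\dot c_{n,\alpha}=\hat\omega_{0,\alpha}c_{n,\alpha}+\hat\omega_{1,\alpha}(c_{n-1,\alpha}+c_{n+1,\alpha})
+\sigma g\sum_{\beta<K}(2-\delta_{\alpha\beta})W_{\alpha\beta}|c_{n,\beta}|^2c_{n,\alpha}, \tag{2}
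$$
where $W_{\alpha\beta}=\lambda^{-1/2}\int w_{0,\alpha}^2w_{0,\beta}^2dx$.

Our results are the following. Throughout, $\lambda$ is sufficiently large, and $c,C$ denote positive constants independent of $\lambda$, $g$, $t$ and the data.

**(i) Averaging with a sharp error.** *Fix $K$. Let $g\le c$, and let $u(0)=\sum_{n,\alpha<K}c_{n,\alpha}(0)w_{n,\alpha}$ satisfy $\|u(0)\|_1\le1$. Then the solutions of (1) and (2) obey*
$$
\Big\|u(t)-\sum_{n,\alpha<K}c_{n,\alpha}(t)w_{n,\alpha}\Big\|_1\le C\big(g+e^{-\lambda}+e^{-3\lambda}|t|\big)e^{Cg|t|}. \tag{3}
$$
*Conversely, let $u(0)=(w_{0,0}+w_{0,1})/3$. There is $t_0>0$ such that, for every fixed $g>0$,*
$$
\liminf_{\lambda\to\infty}\Big\|\Pi_2u\Big(\frac{t_0}{1+g}\Big)\Big\|_0\ge\frac{cg}{1+g}, \tag{4}
$$
*although (2) leaves the band $\alpha=2$ empty.*

**(ii) A closed lattice beyond the tunnelling time.** *Fix $K$. There is a set $\mathcal S$ with $\operatorname{meas}(\mathcal S\cap[\Lambda,\infty))\le C/\Lambda$ for which the following holds. Put $R=\lambda$ if $\lambda\notin\mathcal S$, and $R=\sqrt\lambda$ otherwise. Assume*
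$$g\le\lambda^{-2K(K+4)}.$$
*Then there are an analytic canonical map $\Phi$ and a polynomial Hamiltonian $Z$ on the range of $\Pi$ with these properties. On the ball $\|u\|_1<4$,*
$$\|\Phi^{\pm1}(u)-u\|_1\le\lambda^{K(K+4)}g\le\sqrt g.$$
*The Hamiltonian $Z$ is invariant under lattice translations and under independent phase rotations of the $K$ bands.*

*For a solution with $\|u(0)\|_1\le1$, write $\Phi^{-1}(u)=a+z$, where $a=\Pi\Phi^{-1}(u)$. Suppose that $\|z(0)\|_1\le\delta$ with $g^{cR}\le\delta\le1$. Then for*
$$|t|\le c\,g^{-1}\delta^{-2/3}$$
*one has*
$$
\|z\|_0\le2\delta,\qquad \|z\|_1\le C\delta^{2/3},\qquad \|i\dot a-Ha-\nabla Z(a)\|_1\le Cg\delta^2, \tag{5}
$$
$$
\sum_{\alpha<K}|N_\alpha(a(t))-N_\alpha(a(0))|\le C\delta^{4/3}. \tag{6}
$$
*The populations of $u$ itself change in total by at most $C(\sqrt g+\delta^{4/3})$. If $z(0)=0$, the solution of $i\dot b=Hb+\nabla Z(b)$ with $b(0)=a(0)$ also satisfies*
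$$\|\Phi^{-1}(u(t))-b(t)\|_1\le g^{cR}e^{Cg|t|}. \tag{7}$$

**(iii) General smooth data.** *For every integer $N\ge1$ and every $p\ge12N+2$ there is $s$ such that, if $g=\lambda^{-p}$ and $\|u(0)\|_s\le1$, then*
$$
\sum_{\alpha=0}^\infty|N_\alpha(u(t))-N_\alpha(u(0))|\le C\sqrt g\qquad\text{for }|t|\le g^{-N}.
$$
*No large values of $\lambda$ are excluded.*

We add three comments. First, (i) corrects the formal result of [1] in two respects. The cross-phase terms carry a factor 2 that is absent there. Also, the final limit of [1], with amplitudes $|A|^{-1/8}\tilde c$, keeps $g$ fixed. By (4), that limit is not exact unless $\tilde c$ also tends to zero.

Second, any $K$-band state $a_0$ with $\|a_0\|_1\le0.9$ can be dressed to $u(0)=\Phi(a_0)$, and then (ii) applies with $\delta=g^{cR}$. For $\lambda\notin\mathcal S$ the resulting time is at least $e^{c\lambda\log\lambda}$, which exceeds every power of the tunnelling time. When $g$ is comparable to the hopping, the time is at least $e^{c\lambda^2}$ outside $\mathcal S$, and at least $e^{c\lambda^{3/2}}$ for every large $\lambda$. Undressed Wannier data are covered up to $g^{-5/3}\lambda^{-C}$.

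Third, on the longest times we control the distance to the manifold, the defect in the lattice equation and the populations. Comparison with a single lattice trajectory is limited by the exponential factor in (7).

The proofs rest on six facts, (a)–(f).

**(a)** *For every integer $s\ge1$,*
$$\lambda^{-1/2}\|u_1u_2u_3\|_s\le C_s\|u_1\|_s\|u_2\|_s\|u_3\|_s .$$

Put $\partial=\lambda^{-1/2}\partial_x$, $V=\sqrt\lambda\sin x$ and $L=1-\partial^2+V^2$. The functions $\partial^jV$, $j\ge1$, are uniformly bounded. We claim that $\|u\|_s$ is uniformly equivalent to
$$[u]_s=\sum_{i+j\le s}\|V^i\partial^ju\|_0.$$
This is immediate for $s=0,1$. The bound $\|u\|_s\le C[u]_s$ follows from $[Lu]_{s-2}\le C[u]_s$.

For the converse, let $Y=V^i\partial^j$ with $i+j=s-1$. Then
$$\|Yu\|_1^2=\langle YLu,Yu\rangle+\langle[L,Y]u,Yu\rangle.$$
Move one factor of $Y$ across the first scalar product, and note that $[L,Y]$ has degree at most $s$ in $V,\partial$. This gives $[u]_s\le C([Lu]_{s-2}+[u]_{s-1})$, and the claim follows by induction.

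Now apply the Leibniz rule. Put the weight and the $L^2$ norm on the factor with the most derivatives. The other two factors carry at most $s-1$ derivatives each and are bounded using $\|f\|_{L^\infty}^2\le2\sqrt\lambda\|f\|_1^2$. ∎

**(b)** *For fixed $\alpha,\beta$ one has $\|w_{0,\alpha}-\lambda^{1/4}h_\alpha(\sqrt\lambda\,x)\|_1\to0$, where $h_\alpha$ are the normalized Hermite functions. Moreover,*
$$
\int\Big[(1+\lambda\sin^2x)|w_{0,\alpha}w_{n,\beta}|+\lambda^{-1}|w_{0,\alpha}'w_{n,\beta}'|\Big]dx\le Ce^{-7\lambda|n|/4}. \tag{8}
$$

This is the standard Agmon construction [11], which we recall for excited bands. Choose a smooth, even, $\pi$-periodic function $\vartheta$ that vanishes near $\pi\mathbb Z$, with $0\le\vartheta\le0.95|\sin x|$ and $\int_0^\pi\vartheta=15/8$. Set $\phi=\lambda|\int_0^x\vartheta|$ and $H_\phi=e^\phi He^{-\phi}$. Initially take $\phi$ constant beyond a distant pair of wells; the estimates are uniform in this truncation.

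By the harmonic approximation, the circle $|\zeta-(2\alpha+1)\lambda|=\lambda$ encloses only $B_\alpha$ and stays at distance at least $\lambda/2$ from the spectrum. Let $\chi_0$ be a periodic cutoff equal to 1 near the wells and supported in neighborhoods of them where $\vartheta=0$. The inequality
$$\lambda\|f\|_1\le C\|(H_\phi-\zeta)f\|_0$$
holds for $\chi_0f$ by the spectral theorem. It holds for $(1-\chi_0)f$ because
$$\operatorname{Re}\langle f,(H_\phi-\zeta)f\rangle=\int|f'|^2+(\lambda^2\sin^2x-\phi'^2-\operatorname{Re}\zeta)|f|^2 .$$
The commutator with $\chi_0$ contributes $O(\sqrt\lambda\|f\|_1)$, which can be absorbed. So the inequality holds for all $f$. Integration over the circle shows that $e^\phi\Pi_\alpha e^{-\phi}:X^0\to X^1$ is uniformly bounded.

Let $f_\alpha$ be the scaled Hermite function, cut off by $\chi_0$ to the central well. Since $\|(H-(2\alpha+1)\lambda)f_\alpha\|_0=O(1)$, we have $\|\Pi_\alpha f_\alpha-f_\alpha\|_1\to0$. The translates of $\Pi_\alpha f_\alpha$ satisfy (8) with $15/8$ in place of $7/4$, because $\phi(x)+\phi(x-n\pi)\ge15\lambda|n|/8$.

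Their Gram sequence is therefore $1+o(1)$ in the convolution algebra $\ell^1$ with weight $e^{7\lambda|n|/4}$. So is its inverse square root. Orthonormalization by this sequence gives (8). The resulting basis of the band is real, has definite parity and decays exponentially, so it consists of the WFs of [9], up to sign. ∎

Next we need the energies of about $\lambda$ bands. The action of the classical Hamiltonian $\xi^2+\sin^2x$ is
$$I(E)=\frac1{2\pi}\oint\xi\,dx=\frac E2\,{}_2F_1\big(\tfrac12,\tfrac12;2;E\big).$$
Let $F(I)=2I-I^2/2+\cdots$ be its inverse.

We use the Bohr-Sommerfeld rule to all orders, which holds uniformly down to a nondegenerate minimum [12]. It provides $\theta_0>0$ and smooth functions $F_j$ such that, for every $n$,
$$
\sup_{E\in B_\alpha}|E-\Omega(\alpha)|\le C_n\lambda^{1-n}\qquad(0\le\alpha\le\theta_0\lambda), \tag{9}
$$
where
$$
\Omega(\nu)=\lambda^2F(I)+\sum_{j=2}^n\lambda^{2-j}F_j(I),\qquad I=\frac{\nu+1/2}{\lambda}.
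$$
The rule concerns one well. It applies to $B_\alpha$ because this band lies between the corresponding Neumann and Dirichlet eigenvalues of a cell. Below $\lambda^2/2$, these differ from the one-well eigenvalue by $O(e^{-c\lambda})$ [11].

Put $\kappa_j=F^{(j)}(0)$. For bounded $i\ge0$ and $j\ge1$, differentiation gives
$$
(\lambda\partial_\lambda)^i\partial_\nu^j\Omega=\lambda^{2-j}\big[(2-j)^i\kappa_j+O(\theta+\lambda^{-1})\big],\qquad0\le\nu\le\theta\lambda, \tag{10}
$$
for any $\theta\le\theta_0$. The first few $\kappa_j$ are classical [10]. We need to know that none of them vanishes.

**(c)** *One has $\kappa_1=2$, and $\kappa_j<0$ for every $j\ge2$.*

The hypergeometric equation gives $E(1-E)I''=I/4$. Hence
$$F''=-\frac{IF'^3}{4F(1-F)}.$$
Introduce
$$
p_1=\frac{F'}{1-F},\qquad p_2=\frac1I-\frac{F'}F,\qquad p_3=\frac{p_1}4(1-Ip_2)^2 .
$$
These functions are analytic at zero, with values $2$, $1/4$ and $1/2$ there. Using $F''/F'=-p_1(1-Ip_2)/4$, we find
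$$
p_1'=\tfrac14p_1^2(3+Ip_2),\qquad
p_3'=p_3\big[2p_2+\tfrac14p_1(1+3Ip_2)\big],\qquad
(I^2p_2)'=I^2p_2^2+Ip_3 .
$$
Suppose that the Taylor coefficients of all three functions are positive below order $m$. The first two equations then give positivity at order $m$ for $p_1$ and $p_3$, and the third gives it for $p_2$. Thus all the coefficients are positive. Finally,
$$F'''=F''\big[p_2+\tfrac14p_1(1+3Ip_2)\big],\qquad F''(0)=-1,$$
so every coefficient of $F''$ is negative. ∎

We turn to the small divisors. Take two different multisets of band indices, $\{\alpha_1,\dots,\alpha_m\}$ and $\{\alpha'_1,\dots,\alpha'_m\}$, with $m\le r$. Require that all $\alpha_i'<K$ and that at most two of the $\alpha_i$ are $\ge K$. A *divisor* is a number
$$D=\sum_i(E_i-E_i'),\qquad E_i\in B_{\alpha_i},\quad E'_i\in B_{\alpha'_i}.$$
For $r\ge2$ let $\gamma=\gamma(r,K)=\min(1,\inf|D|)$.

**(d)** *The following bounds hold.*

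1. *If $K$ is fixed and $r\le c\sqrt\lambda$, then $\gamma\ge c\lambda^{2-\min(r,K)}$.*
2. *If $r$ is fixed and $K\le\lambda^{1/(r+2)}$, then $\gamma\ge c\lambda^{2-r}$.*
3. *If $K$ is fixed and $r\le c\lambda$, then $\gamma\ge c\lambda^{6-K(K+4)}$ for $\lambda$ outside a set $\mathcal S$ as in (ii).*

Choose $\theta$ small and $n$ large, depending on whichever of $K$, $r$ is fixed. In all three cases we may assume $4rK\le\theta\lambda$. By (9), $\sum E_i'\le3rK\lambda$. If some $\alpha_i\ge4rK$, then $E_i\ge4rK\lambda$, and so $D\ge\lambda$. Otherwise $D$ differs by the negligible amount $O(r\lambda^{1-n})$ from
$$\tilde D=\sum_i[\Omega(\alpha_i)-\Omega(\alpha_i')].$$

Newton's interpolation formula reads
$$
\Omega(\alpha)=\sum_{k<j}\binom\alpha k d_k(k)+\binom\alpha j d_j(\alpha). \tag{11}
$$
Here $d_j(\alpha)$ is $j!$ times the divided difference $\Omega[0,\dots,j-1,\alpha]$. It is an average of $\partial_\nu^j\Omega$ against a probability measure independent of $\lambda$, so it obeys (10).

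Define the integers
$$\mu_j=\sum_i\Big[\binom{\alpha_i}j-\binom{\alpha_i'}j\Big],\qquad\mu_0=0,$$
and let $j$ be the first index with $\mu_j\ne0$. The first $m$ power sums determine a multiset of size $m$, so $j\le r$. We also have $j\le K$. Indeed, $\mu_K>0$ if some $\alpha_i\ge K$. If there is no such index, the moments of orders below $K$ determine all multiplicities, by triangularity.

Use (11) with $j+1$ in place of $j$. Together with (c), it yields
$$
|\tilde D|\ge\lambda^{2-j}\big(c|\mu_j|-CS/\lambda\big),\qquad S=\sum_i\Big[\binom{\alpha_i}{j+1}+\binom{\alpha'_i}{j+1}\Big]. \tag{12}
$$

In case 1 let $\beta\le4rK$ be the largest index. All indices $\ge K$ enter $\mu_j$ with the same sign, so $\beta^j\le C(|\mu_j|+r)$. Hence
$$S\le C(r+\beta^{j+1})\le Cr^2|\mu_j|,$$
and (12) proves the claim. In case 2 we have $S\le2r(4rK)^{r+1}=o(\lambda)$, and (12) again suffices.

In case 3 let $\lambda\in[\Lambda,2\Lambda]$. Formula (11) with $j=K$ gives
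$$\tilde D=\sum_{j=1}^{K-1}\mu_jd_j(j)+\sum_{\alpha_i\ge K}\binom{\alpha_i}Kd_K(\alpha_i).$$
The weights in the last sum are positive and add up to $\mu_K$. Therefore
$$
(\lambda\partial_\lambda)^i\tilde D=\sum_{j=1}^K(2-j)^i\kappa_j\mu_j\lambda^{2-j}+O(\theta M),\qquad0\le i\le K,
$$
where $M=\max_{j\le K}|\mu_j|\Lambda^{2-j}\ge\Lambda^{2-K}$.

Regard $\tilde D/M$ as a function of $\log\lambda$. It is bounded in $C^K$. By (c) and the invertibility of the Vandermonde matrix, at each point some derivative of order $0\le i<K$ has modulus at least $c$. Split the interval into boundedly many pieces, on each of which one such derivative stays bounded below. The elementary sublevel estimate [13] then gives, for small $\eta$,
$$\operatorname{meas}\{\lambda\in[\Lambda,2\Lambda]:|\tilde D|\le\eta M\}\le C\Lambda\eta^{1/(K-1)}.$$

The function $\tilde D$ is specified by $K$ net multiplicities and at most two further indices. There are thus at most $C\Lambda^{K+2}$ such functions. Taking $\eta=\Lambda^{-(K-1)(K+4)}$ removes a set of measure at most $C/\Lambda$. Outside it, $|\tilde D|\ge\Lambda^{6-K(K+4)}$. Let $\mathcal S$ be the union of the removed sets over dyadic $\Lambda$. ∎

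We now construct the normal form. Treat $u$ and $\bar u$ as independent variables in $X^s$. We work with holomorphic Hamiltonians that are real on the real subspace, invariant under a common phase rotation and under lattice translations, and vanish to fourth order at zero. Let $|Q|_\rho$ be the supremum of the $X^s$ norm of the Hamiltonian vector field of $Q$ on the complex ball of radius $\rho$.

Split the argument as $a+z$, with $a$ in the range of $\Pi$. Expand $Q$ according to its degrees in $\Pi_\alpha a$, $\Pi_\alpha\bar a$, $z$ and $\bar z$. Call a term of total degree at most $2r$ *removable* if either

- its bidegree in $(z,\bar z)$ is $(1,0)$, $(0,1)$, $(2,0)$ or $(0,2)$; or
- it is independent of $z,\bar z$ and is not invariant under the $K$ band phase rotations.

**(e)** *There is $C_0\ge1$, depending only on $s$, with the following property. If*
$$\varepsilon:=C_0r^4g/\gamma\le1/10,$$
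*then there is a canonical map $\Phi$, independent of $s$, with $\|\Phi^{\pm1}(u)-u\|_s\le\varepsilon$ on the ball of radius 4 and*
$$
\mathcal H\circ\Phi=H_2+G^\le+G^>,\qquad|G^\le|_4\le Cg,\qquad|G^>|_4\le Cg\varepsilon^{r-1}. \tag{13}
$$
*The polynomial $G^\le$ has degree at most $2r$ and no removable terms. Its quartic part is $gP$ with the removable terms deleted. The constants do not depend on $r$ or $K$.*

Let $\mathcal BQ$ be the removable part of $Q$. Independent phase rotations of the spectral components of $u$ and of $\bar u$ preserve $|\cdot|_\rho$. Extracting a degree, a bidegree or a phase average therefore has norm at most 1. Consequently $|\mathcal BQ|_\rho\le6r|Q|_\rho$.

The linear flow $U(t)=e^{-itH}$ also preserves this norm. If $Q=\mathcal BQ$, the Fourier transform of $t\mapsto Q(U(t)u)$ vanishes on $(-\gamma,\gamma)$. Indeed, the frequencies of a bounded multilinear form evaluated on linear solutions lie in the closure of the signed sum of their spectral supports. For removable terms these sums are divisors or their negatives.

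Choose a real Schwartz function $\eta_0$ with integral 1 and Fourier support in $[-1/2,1/2]$. Set
$$
f(t)=\mathbf 1_{t>0}-\int_{-\infty}^{\gamma t}\eta_0,\qquad\chi=-\int f(t)\,Q\circ U(t)\,dt .
$$
Such time filters are familiar from quasi-adiabatic continuation [14]. We have $|\chi|_\rho\le C\gamma^{-1}|Q|_\rho$. Since $\int\eta_0(\gamma t)\,Q\circ U(t)\,dt=0$, we also have $\frac d{dt}\chi\circ U(t)|_{t=0}=Q$. By antisymmetry of the Poisson bracket, the flow $\Phi_\chi^t$ of $\chi$ satisfies
$$\frac d{dt}H_2\circ\Phi_\chi^t=-Q\circ\Phi_\chi^t .$$
The bracket identity holds first at smooth points and extends to $X^s$ by continuity.

Define $\rho$ by $r^3g\rho^2=c_0\gamma$, with $c_0$ small, and put $\rho_j=2\rho-j\rho/r$. Start from $G_0=gP$. By (a), $|G_0|_{2\rho}\le M_0:=Cg\rho^3$. Given $G_j$, set $Q_j=\mathcal BG_j$ and construct $\chi_j$ as above. Its time-one map transforms $H_2+G_j$ into $H_2+G_{j+1}$, where
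$$
G_{j+1}=G_j-Q_j+T_j,\qquad
T_j=(G_j\circ\Phi^1_{\chi_j}-G_j)-\int_0^1(Q_j\circ\Phi^t_{\chi_j}-Q_j)\,dt .
$$

We claim that $|Q_j|_{\rho_j}\le6rM_02^{-j}$ and $|G_j|_{\rho_j}\le14rM_0$. If these bounds hold up to step $j$, then $|\chi_j|_{\rho_j}\le Cc_02^{-j}\rho/r^2$, so the flow is defined on the next ball. Cauchy estimates across the margin $\rho/r$ give
$$
|T_j|_{\rho_{j+1}}\le C\,\frac r\rho\,|\chi_j|_{\rho_j}\,rM_0\le\frac{Cc_0}r|Q_j|_{\rho_j}\le\frac{|Q_j|_{\rho_j}}{12r}.
$$
Since $Q_{j+1}=\mathcal BT_j$, the first bound follows at step $j+1$. The second follows by summing the increments.

Each step raises the lowest degree of $Q_j$ by at least two. Hence $Q_{r-1}=0$. Let $\Phi$ be the composition of the $r-1$ maps, and split $G_{r-1}=G^\le+G^>$ at degree $2r$.

Put $C_0=16/c_0$, so that $16/\rho^2=\varepsilon/r$ and $\rho>16$. For $m\ge3$, the part of $G_{r-1}$ of degree $2m$ has norm at most
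$$14rM_0(4/\rho)^{2m-1}\le Crg(\varepsilon/r)^{m-2}\le Cg\varepsilon^{m-2}$$
on the ball of radius 4. The quartic part is $g(P-\mathcal BP)$. This proves (13).

On the ball of radius $\rho/2$, the maps $\Phi^{\pm1}-\mathrm{id}$ are bounded by $CrM_0/\gamma$ and vanish to third order at zero. By the Schwarz lemma they are at most $Crg/\gamma\le\varepsilon$ on the ball of radius 4. Finally, the formulas defining $\chi_j$ do not involve $s$. ∎

Set $Z(a)=G^\le(a)$. It is invariant under the band phase rotations. Terms of bidegree $(1,1)$ in $(z,\bar z)$ remain in $G^\le$, and they can move $z$ into arbitrarily high bands. The last fact controls this process.

**(f)** *Assume the hypothesis of (e) with $s=1$, and let $K\le\theta\lambda$. Let $\|u(0)\|_1\le1$, write $\Phi^{-1}(u)=a+z$, and suppose that*
$$\|z(0)\|_1\le\delta,\qquad\varepsilon^{(r-1)/2}\le\delta\le1.$$
*Then (5) and (6) hold for $|t|\le c(Kg)^{-1}\delta^{-2/3}$, with the defect measured in $X^{-1}$. The constants do not depend on $r$ or $K$.*

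The quantity $\|u\|_1^2+gP(u)/\lambda$ is conserved, and $g\le1$. By continuity, $\|u(t)\|_1\le2$ for all $t$. Thus $v=\Phi^{-1}(u)$ stays in the ball of radius 3. It solves the Hamilton equations of (13). For data in $X^3$ this follows from the chain rule, and the integral form extends to $X^1$ by continuous dependence.

We use the following lemma of Lax [15]. If a real-linear operator $T$ is bounded on $X^1$ and symmetric for the real $L^2$ product, then its $L^2$ norm is at most its $X^1$ norm. Indeed, for $\|f\|_0=1$, repeated use of the Cauchy-Schwarz inequality gives
$$\|Tf\|_0^{2^k}\le\|T^{2^k}f\|_0\le\|T\|_{X^1}^{2^k}\|f\|_1,$$
and one lets $k\to\infty$.

Apply the lemma to the Hessian of $G^\le$ and to its directional derivatives. With Cauchy estimates, we obtain on the real ball of radius 3
$$
|d^2G^\le[f,f']|\le Cg\|f\|_0\|f'\|_0,\qquad
|d^3G^\le[\xi,f,f']|\le Cg\|\xi\|_1\|f\|_0\|f'\|_0 . \tag{14}
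$$

The polynomial $G^\le$ has no part linear in $z$, and its quadratic part is invariant under the phase of $z$. Expand around $z=0$ and use (13), (14) and $\varepsilon^{r-1}\le\delta^2$. As long as $\|z\|_0\le2\delta$, we get
$$
\Big|\frac d{dt}\|z\|_0^2\Big|\le Cg\delta^2(\|z\|_1+\delta), \tag{15}
$$
$$
i\dot a=Ha+\nabla Z(a)+e,\qquad\|e\|_{-1}\le Cg\delta^2, \tag{16}
$$
$$
\mathcal H(u)=H_2(a)+Z(a)+H_2(z)+O(g\delta^2). \tag{17}
$$

On the range of $\Pi$ we have $H\le3K\lambda$. Hence (16) gives
$$\Big|\frac d{dt}\big(H_2(a)+Z(a)\big)\Big|\le2\|Ha+\nabla Z\|_1\|e\|_{-1}\le CK\lambda g\delta^2.$$
Conservation of (17) now yields
$$\|z(t)\|_1^2\le C\delta^2(1+Kg|t|)\le C\delta^{4/3}$$
on the stated interval. Substituting this in (15), we find
$$\|z(t)\|_0^2\le\delta^2+Cg|t|\delta^{8/3}\le2\delta^2,$$
provided the constant in the length of the interval is small. So $\|z\|_0$ cannot reach $2\delta$ there.

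Finally, $H_2+Z$ conserves each $N_\alpha$. Therefore
$$\sum_{\alpha<K}\Big|\frac d{dt}N_\alpha(a)\Big|\le2\|a\|_1\|e\|_{-1}\le Cg\delta^2,$$
which proves (6). ∎

We can now prove the three results. Note first that $\sum_\alpha|N_\alpha(u)-N_\alpha(v)|\le\|u-v\|_0(\|u\|_0+\|v\|_0)$. Under the hypotheses of (f), it follows that
$$
\sum_{\alpha=0}^\infty|N_\alpha(u(t))-N_\alpha(u(0))|\le C(\varepsilon+\delta^{4/3}). \tag{18}
$$

*Proof of (i).* Take $r=2$. By case 1 of (d), $\gamma\ge c$, so (e) applies with $\varepsilon\le Cg$. Here $Z$ is the average of $gP(a)$ over the band phases. Its on-site part gives the nonlinearity in (2). The factor 2 counts the two pairings of unequal band indices.

By (8), $\sum_{|n|\ge2}|\hat\omega_{n,\alpha}|\le Ce^{-3\lambda}$. Apply (8) to the most distant pair of WFs in a quartic overlap, and bound the other two in $L^\infty$. This gives
$$\lambda^{-1/2}\sum_{(n_1,n_2,n_3)\ne0}\int|w_{0,\alpha}w_{n_1,\alpha_1}w_{n_2,\alpha_2}w_{n_3,\alpha_3}|\,dx\le Ce^{-\lambda}.$$

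Let $b=\sum c_{n,\alpha}w_{n,\alpha}$. Since (2) conserves the populations, $\|b\|_1\le2$. The preceding bounds show that $b$ solves the equations of (13) with a defect $O(g^2+ge^{-\lambda}+e^{-3\lambda})$ in $X^1$. The nonlinear vector field has Lipschitz constant $Cg$ on the ball of radius 3, and $U(t)$ is an isometry. Gronwall's inequality and $\|\Phi^{-1}(u)-u\|_1\le Cg$ give (3).

For (4), Duhamel's formula and (a) give, when $g|t|\le c$,
$$
\langle w_{0,2},U(-t)u(t)\rangle=-\frac{i\sigma g}{\sqrt\lambda}\int_0^t\big\langle U(\tau)w_{0,2},|U(\tau)u(0)|^2U(\tau)u(0)\big\rangle d\tau+O(g^2t^2).
$$
The band widths tend to zero. Up to $o(1)$, the normalized integrand is therefore a finite sum of exponentials with frequencies
$$\hat\omega_{0,2}+\hat\omega_{0,\alpha_1}-\hat\omega_{0,\alpha_2}-\hat\omega_{0,\alpha_3},\qquad\alpha_i\in\{0,1\}.$$
All of these diverge, except for $(\alpha_1,\alpha_2,\alpha_3)=(0,1,1)$, where the limit is $\kappa_2=-1$. Since $\int h_0h_1^2h_2=1/(8\sqrt\pi)$, fact (b) gives
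$$
\liminf_{\lambda\to\infty}\|\Pi_2u(t)\|_0\ge\frac{g|\sin(t/2)|}{108\sqrt\pi}-Cg^2t^2 .
$$
Take $t=t_0/(1+g)$ with $t_0$ small. ∎

*Proof of (ii).* Take $r=\lfloor c_1R\rfloor$ with $c_1$ small. Use case 3 of (d) for $\lambda\notin\mathcal S$ and case 1 otherwise. In both cases
$$\varepsilon\le\lambda^{K(K+4)}g\le\sqrt g,\qquad\varepsilon^{(r-1)/2}\le g^{cR}.$$
For fixed $K$, the norms $\|\cdot\|_{\pm1}$ are uniformly equivalent on the range of $\Pi$. Thus (e), (f) and (18) give all the assertions except (7).

For (7), note that $b$ conserves the populations and so stays in the ball of radius 2. It solves the equations of $H_2+G^\le$ exactly, because $G^\le$ has no part linear in $z$. Gronwall's inequality and (13) bound $\|\Phi^{-1}(u)-b\|_1$ by $C\varepsilon^{r-1}e^{Cg|t|}$. ∎

*Proof of (iii).* Take
$$r=6N+1,\qquad K=\lfloor\lambda^{1/(r+2)}\rfloor,\qquad\delta=g^{3N/2}.$$
Fix an integer $s$ such that $2K^{-(s-1)/2}\le\delta$ for large $\lambda$. By case 2 of (d) and $p\ge2r$, fact (e) applies in both $X^1$ and $X^s$ with $\varepsilon\le C\lambda^{r-2}g\le\sqrt g$. In particular, $\varepsilon^{(r-1)/2}\le\delta$ and $\|\Phi^{-1}(u(0))\|_s\le2$.

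Above the first $K$ bands we have $1+H/\lambda\ge K$. Hence $\|z(0)\|_1\le2K^{-(s-1)/2}\le\delta$. Estimate (18) now holds up to the time $c(Kg)^{-1}g^{-N}\ge g^{-N}$. ∎

In summary, the vector lattice with cross-phase modulation is the first member of a family of closed lattices that approximate the NLS equation with a deep cosine potential. Its error is set by the interaction strength relative to the anharmonicity of the well, which stays of order one as the depth grows. Higher members of the family describe dressed multiband states for times far beyond the tunnelling time, even when the interaction is exponentially larger than the hopping. We do not claim that the powers of $\lambda$ in the smallness conditions, or the stability times, are optimal. It remains open whether undressed Wannier data keep their populations for the longest times in (ii).
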